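\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[The first nonconstant term of a Kazhdan--Lusztig polynomial]{The first nonconstant term of a Kazhdan--Lusztig polynomial in an arbitrary Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

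\begin{abstract}
Let $q^{h(w)}$ be the lowest nonconstant monomial of the Kazhdan--Lusztig polynomial $P_{e,w}(q)\neq1$. We prove that $h(w)$ is bounded on every Coxeter group of finite rank, answering a question of Richmond--Slofstra from 2012. We also prove the tight bound $2r-4$ in Type $B_r$, and a formula for $h(w)$ in terms of the Bruhat graph which holds in all Coxeter groups.
\end{abstract}
\maketitle

\section{Introduction}
Let $(W,S)$ be a Coxeter system of finite rank $r$, with length function $\ell$, reflections $T$, and Bruhat order $\leq$. When $W$ is the Weyl group of a Kac--Moody group, the \emph{Kazhdan--Lusztig polynomial} $P_{y,w}(q)$ \cite{KL} records the local intersection cohomology of the Schubert variety $X_w$ at $y$. For any $W$ and $y\leq w$, set
\[
h(y,w)\coloneqq\min\{i>0\mid [q^i]P_{y,w}\neq0\},\qquad h(w)\coloneqq h(e,w),
\]
where $\min\emptyset=\infty$. The element $w$ is \emph{rationally smooth} if $h(w)=\infty$. Bj\"orner and Ekedahl \cite{BE} showed that $h(w)$ is the first degree in which $\sum_{y\leq w}q^{\ell(y)}$ fails to be palindromic (see Proposition~\ref{prop:BE}). A bound on $h(w)$ thus says how many ranks at the two ends of $[e,w]$ must be compared in order to decide rational smoothness. The following theorem settled a conjecture of Billey and Postnikov \cite{BP}.

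\begin{theorem}[Gaetz and Gao \cite{GG}]\label{thm:GG}
If $W$ is finite and simply-laced and $P_{e,w}\neq1$, then $h(w)\leq r-2$.
\end{theorem}

Gaetz and Gao also computed $h(w)$ in the symmetric group, in terms of permutation patterns. For infinite $W$, it is not clear that $h(w)$ is bounded at all.

\begin{question}[Richmond and Slofstra \cite{RS}]\label{q:RS}
Given $W$, is there a number $k$ such that every $w\in W$ with $h(w)\geq k$ is rationally smooth?
\end{question}

Richmond and Slofstra showed that $k=4$ works if $W$ has no standard parabolic triangle subgroup $(2,b,c)$ with $b,c\geq3$ and $b<\infty$. This hypothesis excludes every irreducible finite or affine group of rank at least three except $\widetilde A_2$. Our first main theorem answers Question~\ref{q:RS} with no hypothesis.

\begin{theorem}\label{thm:main}
For every Coxeter system $(W,S)$ of finite rank there is a constant $C(W)$ such that $h(w)\leq C(W)$ whenever $P_{e,w}\neq1$.
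\end{theorem}

The constant cannot depend only on $r$, since the triangle group $(2,b,c)$ has elements with $c-2\leq h(w)<\infty$ \cite{RS}. For Kac--Moody Schubert varieties it can, as there are finitely many crystallographic Coxeter systems of each rank. The proof also gives the following, which was known for the groups treated in \cite{RS}; see \cite{BM} for the analogue in affine Grassmannians.

\begin{cor}\label{cor:finite}
The group $W$ has infinitely many rationally smooth elements if and only if it has a standard parabolic subgroup of Type $\widetilde A_n$ for some $n\geq1$.
\end{cor}

Next we find the optimal constant for the infinite family of finite Weyl groups not covered by Theorem~\ref{thm:GG}. Here the bound holds at every point $y$.

\begin{theorem}\label{thm:B}
Let $W$ have Type $B_r$ (equivalently, $C_r$) with $r\geq3$. If $y\leq w$ and $P_{y,w}\neq1$, then $h(y,w)\leq2r-4$.
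\end{theorem}

The bound is tight: Burrull, Li, Zeng, and Zhang \cite{BLZZ} constructed elements with $P_{e,w}=1+q^{2r-4}$. Billey and Postnikov \cite{BP} found by computer that the largest finite values of $h(w)$ in Types $B_5$ and $F_4$ are $6$ and $3$. Together with Theorem~\ref{thm:GG}, it follows that $2r-4$ is the optimal bound for finite Weyl groups of rank $r\geq3$.

Both theorems rest on an exact formula. Fix $w$ and a reflection order $\prec$ on $T$ (Section~\ref{sec:planes}). For $z\leq w$ and $t\in T$, let
\[
E(z,w)\coloneqq\{t'\in T\mid z<t'z\leq w\},\qquad \pos(z,t)\coloneqq|\{t'\in E(z,w)\mid t'\prec t\}|,
\]
and for $t\in E(z,w)$ let
\[
\ind(z,t)\coloneqq\pos(tz,t)+\tfrac12\bigl(\ell(tz)-\ell(z)-1\bigr).
\]

\begin{theorem}\label{thm:formula}
For any $W$, any reflection order, and any $y\leq w$,
\[
h(y,w)=\min\{\ind(z,t)\mid y\leq z\leq w,\ t\in E(z,w),\ \ind(z,t)<\pos(z,t)\}.
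\]
\end{theorem}

\begin{remark}
Our proof of Theorem~\ref{thm:main} passes to subsequences and gives no explicit value of $C(W)$. We do not know whether the bound $r-2$ holds in infinite simply-laced groups, nor whether the finite values of $h(y,w)$ are bounded over all pairs $y\leq w$ in an infinite group.
\end{remark}

\section{Preliminaries}
We refer to \cite{BB} for standard facts about Coxeter groups.

\subsection{Bruhat order}
The \emph{Bruhat graph} has an edge $z\to tz$, written $(z,t)$, whenever $t\in T$ and $z<tz$. The prefixes of a reduced word for $x$ form a \emph{gallery}, whose step from $g$ to $gs$ crosses the \emph{wall} $gsg^{-1}$. The walls crossed are the elements of $N(x)\coloneqq\{t\in T\mid tx<x\}$, each once. Every subword of a reduced word for $w$, reduced or not, has product $\leq w$. For $y\leq w$, the \emph{defect} is
\[
\df(y,w)\coloneqq|E(y,w)|-\ell(w)+\ell(y)=|\{t\in T\mid ty\leq w\}|-\ell(w).
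\]
\emph{Deodhar's inequality}, proved for all $W$ by Dyer \cite{DyerNil}, says that $\df(y,w)\geq0$.

\subsection{Dihedral reflection subgroups}\label{sec:planes}
Let $V$ be the geometric representation, with invariant form $(\cdot,\cdot)$, and let $\alpha_t$ be the positive root of $t\in T$. Given two distinct reflections, all reflections whose roots lie in the span of their roots generate a maximal dihedral reflection subgroup. We call such a subgroup $D$ a \emph{plane}, and write $2m_D\leq\infty$ for its order and $a,b$ for its canonical generators. The planes containing $t$ partition $T\setminus\{t\}$.

Each coset $Dx$ has a unique shortest element $x_0$, and $g\mapsto gx_0$ identifies the labelled Bruhat graph of $D$ with that on $Dx$ \cite{DyerGraph}. The \emph{level} $\lev_D(gx_0)=|N(gx_0)\cap D|$ is the length of $g$ in $D$. The walls of $D$ cut $W$ into \emph{sectors}, arranged like the chambers of $D$, with $gx_0$ in the sector of $g$.

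A nonempty \emph{slice} $[e,w]\cap Dx$ is an order ideal of $D$. Let $L$ be its top level. Either the slice has a greatest element, or $1\leq L<m_D$ and it consists of all elements of level at most $L$. In the second case we call it \emph{broken}, by analogy with the broken rhombi of \cite{BC}. For $z$ in the slice, let $\deg_D(z)\coloneqq|\{t\in T\cap D\mid tz\leq w\}|$. Then
\begin{equation}\label{eq:deg}
\deg_D(z)=\begin{cases}L+1&\text{if the slice is broken and $L-\lev_D(z)$ is odd,}\\ L&\text{otherwise.}\end{cases}
\end{equation}

A \emph{reflection order} \cite{DyerShell} is a total order on $T$ which restricts on each plane, after naming the generators suitably, to $a\prec aba\prec\cdots\prec bab\prec b$. The reverse of a reflection order is a reflection order. For $J\subset S$, there is one in which $T\cap W_J$ is an initial segment.

Give $gx_0$ the \emph{coordinate} $\lev_D(gx_0)$ if $g$ has a reduced word starting with $a$, and $-\lev_D(gx_0)$ otherwise. The reflection exchanging the coordinates $p$ and $p'$ is then the wall at $(p+p')/2$, read modulo $m_D$ if this is finite. The order $\prec$ lists the walls as $\frac12,\frac32,\ldots,-\frac32,-\frac12$. This gives two facts about edges within a coset.
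\begin{itemize}
\item[(D1)] Listed by increasing label, the edges out of $z$ lead first to the positive coordinates, by increasing level, and then to the negative coordinates, by decreasing level.
\item[(D2)] If $z<tz$, then all edges out of $tz$ have labels after $t$ if $tz$ has positive coordinate, and before $t$ if it has negative coordinate.
\end{itemize}

\subsection{Kazhdan--Lusztig polynomials}
For $y<w$, put $d=\ell(w)-\ell(y)$. Then $P_{y,w}(0)=1$, $\deg P_{y,w}<d/2$, and
\begin{equation}\label{eq:KL}
q^dP_{y,w}(q^{-1})=\sum_{y\leq x\leq w}R_{y,x}(q)P_{x,w}(q).
\end{equation}
Also $P_{y,w}=P_{ys,w}$ if $s\in S$ and $ws<w$ \cite{KL}. The coefficients of $P_{y,w}$ are nonnegative \cite{EW}, and they weakly increase as $y$ decreases \cite{Plaza}. Hence $h(y,w)\leq h(z,w)$ for $y\leq z\leq w$.

\begin{theorem}[Dyer \cite{DyerShell}]\label{thm:dyer}
For any reflection order, $R_{y,x}$ is the sum, over all paths from $y$ to $x$ in the Bruhat graph with decreasing labels, of $q^{(\ell(x)-\ell(y)-k)/2}(q-1)^k$, where $k$ is the number of edges of the path.
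\end{theorem}

Let $c_i(w)$ and $c^i(w)$ count the elements of $[e,w]$ of lengths $i$ and $\ell(w)-i$, respectively. The next result was proved in \cite{BE} for crystallographic $W$, and we recall why it holds in general.

\begin{prop}[Bj\"orner and Ekedahl \cite{BE}]\label{prop:BE}
We have $c_i(w)=c^i(w)$ for $i<h(w)$, and $c_i(w)<c^i(w)$ for $i=h(w)$.
\end{prop}
\begin{proof}
The polynomial $\sum_yq^{\ell(y)}P_{y,w}$ is palindromic of degree $\ell(w)$ \cite[Lemma 2.6]{KL}. It exceeds $\sum_yq^{\ell(y)}$ by terms $q^{\ell(y)+j}$ with $j\geq h(w)$ and $\ell(y)+2j<\ell(w)$. These have degree at least $h(w)$ and less than $\ell(w)-h(w)$. If $h(w)<\infty$, then $q^{h(w)}$ is among them.
\end{proof}

\subsection{The nil-Hecke ring}
Let $\mathcal R=\operatorname{Sym}V$. In $\operatorname{Frac}(\mathcal R)\rtimes W$, the elements $\partial_s=\alpha_s^{-1}(s-1)$ satisfy the braid relations. They define elements $\partial_x=\sum_{y\leq x}\varepsilon_{y,x}\,y$, which form an $\mathcal R$-basis of the \emph{nil-Hecke ring} \cite{KK}.

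\begin{prop}[Dyer \cite{DyerNil}; see also {\cite[\S3.1]{GGLookup}}]\label{prop:nil}
For $y\leq x$ we have $\varepsilon_{y,x}=\nu_{y,x}/\prod_{ty\leq x}\alpha_t$, where $\nu_{y,x}\in\mathcal R$ is nonzero and homogeneous of degree $\df(y,x)$. For all $y$ and $t$, the sum $\varepsilon_{y,x}+\varepsilon_{ty,x}$ has no pole along $\alpha_t$.
\end{prop}

Let $\mathcal Z_w$ be the ring of functions $f\colon[e,w]\to\mathcal R$ with $f(y)\equiv f(ty)\bmod\alpha_t$ along all edges, and let $\mathcal H_w=\bigoplus_{x\leq w}\mathcal R\partial_x$. These are dual $\mathcal R$-modules under the pairing $\langle f,\sum a_yy\rangle=\sum a_yf(y)$. Indeed, $\langle f,\partial_x\rangle$ has no poles by Proposition~\ref{prop:nil}. The dual basis, defined by $y=\sum_x\xi^x(y)\partial_x$, lies in $\mathcal Z_w$ because the nil-Hecke ring contains $y$ and $\alpha_t^{-1}(t-1)y$. So $\mathcal Z_w$ is free on the $\xi^x$, which have degree $\ell(x)$, and $f\cdot\sum a_yy\coloneqq\sum f(y)a_yy$ makes $\mathcal H_w$ a $\mathcal Z_w$-module.

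\section{Exact formula for $h(y,w)$}
Fix $w$ and a reflection order. In this section all edges lie in $[e,w]$. The statistic $\ind$ is modelled on the Morse index in a GKM graph \cite{GZ}.

Let $(z,t)$ be an edge and $D$ a plane containing $t$. Define $\pos_D$ and $\ind_D$ like $\pos$ and $\ind$, counting only reflections in $D$ and using $\lev_D$ in place of $\ell$. Since the planes through $t$ partition $T\setminus\{t\}$, we have $\pos=\sum_D\pos_D$ and $\ind=\sum_D\ind_D$. Put
\[
\epsilon_D(z,t)\coloneqq\ind_D(z,t)-\pos_D(z,t).
\]

\begin{lemma}\label{lem:eps}
We have $\epsilon_D(z,t)=0$ unless the slice through $z$ is broken and $tz$ has negative coordinate. In that case $\epsilon_D(z,t)=-1$ if $\lev_D(tz)$ has the parity of the top level, and $\epsilon_D(z,t)=1$ otherwise.
\end{lemma}
\begin{proof}
Let $j=\frac12(\lev_D(tz)-\lev_D(z)-1)$. If $tz$ has positive coordinate, then (D1) and (D2) give $\pos_D(z,t)=j=\ind_D(z,t)$. Otherwise they give
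\[
\pos_D(z,t)=\deg_D(z)-\lev_D(z)-1-j,\qquad \ind_D(z,t)=\deg_D(tz)-\lev_D(tz)+j.
\]
Then $\epsilon_D(z,t)=\deg_D(tz)-\deg_D(z)$, and \eqref{eq:deg} applies.
\end{proof}

\begin{defin}
An edge $(z,t)$ is \emph{critical} if $\epsilon_D(z,t)\neq0$ for some $D$. Its \emph{value} is $\min(\pos(z,t),\ind(z,t))$.
\end{defin}

\begin{lemma}\label{lem:plus}
If $\epsilon_D(z,t)=1$ for some $D$, then some critical edge starting at $tz$ has value at most that of $(z,t)$.
\end{lemma}
\begin{proof}
Let $n_+$ be the number of such planes. In each of them $tz$ lies below the top level, so it has an edge $(tz,t_D)$ to the negative coordinate one level higher. This edge is critical by Lemma~\ref{lem:eps}, and $t_D\prec t$ by (D2). For the earliest of the $t_D$,
\[
\pos(tz,t_D)\leq\pos(tz,t)-n_+\leq\ind(z,t)-n_+\leq\min(\pos(z,t),\ind(z,t)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
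Let $\kappa$ be the least value of a critical edge starting in $[y,w]$. We show that both sides of the formula equal $\kappa$.

For an initial segment $\Sigma$ of $\prec$ and $x\leq w$, define recursively
\begin{equation}\label{eq:rec}
P_x^\Sigma\coloneqq P_{x,w}+(q-1)\sum_{t\in E(x,w)\cap\Sigma}q^{(\ell(tx)-\ell(x)-1)/2}P_{tx}^{\Sigma_t},
\end{equation}
where $\Sigma_t=\{t'\mid t'\prec t\}$. These are variants of Dyer's twisted Kazhdan--Lusztig polynomials \cite{DyerTwisted}. By \eqref{eq:KL} and Theorem~\ref{thm:dyer}, $P_x^T=q^{\ell(w)-\ell(x)}P_{x,w}(q^{-1})$.

\begin{claim}\label{claim:cong}
If every critical edge starting in $[x,w]$ has value at least $k$, then $P_x^\Sigma\equiv q^{|E(x,w)\cap\Sigma|}\bmod q^k$ for all $\Sigma$. In particular, $P_{x,w}\equiv1\bmod q^k$.
\end{claim}
\begin{proof}
This is clear for $x=w$. For $x<w$, downward induction and \eqref{eq:rec} give
\begin{equation}\label{eq:cong}
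P_x^\Sigma\equiv P_{x,w}+(q-1)\sum_{t\in E(x,w)\cap\Sigma}q^{\ind(x,t)}\pmod{q^k}.
\end{equation}
By hypothesis $q^{\ind(x,t)}\equiv q^{\pos(x,t)}$, so the right side telescopes to $P_{x,w}-1+q^{|E(x,w)\cap\Sigma|}$. Taking $\Sigma=T$ and $d=\ell(w)-\ell(x)$, we find
\[
P_{x,w}-1\equiv q^dP_{x,w}(q^{-1})-q^{|E(x,w)|}.
\]
The terms on the left have degree less than $d/2$. By Deodhar's inequality, those on the right have degree greater than $d/2$. So both sides are congruent to zero.
\end{proof}

The claim gives $h(y,w)\geq\kappa$. An edge with $\ind<\pos$ is critical and has value $\ind$, so the right side of the formula is also at least $\kappa$. We may thus assume $\kappa<\infty$.

Let $z\geq y$ be maximal among the starting points of critical edges of value $\kappa$, and let $\mu\geq1$ be the number of these edges starting at $z$. By Lemma~\ref{lem:plus}, each of them has $\epsilon_D\leq0$ for all $D$, so it has $\ind=\kappa<\pos$. Hence the right side of the formula equals $\kappa$. The claim applies with $k=\kappa+1$ to every element above $z$, so \eqref{eq:cong} holds for $x=z$ modulo $q^{\kappa+1}$. With $d=\ell(w)-\ell(z)$, it reads
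\[
q^dP_{z,w}(q^{-1})\equiv P_{z,w}-1+q^{|E(z,w)|}-\mu q^\kappa\pmod{q^{\kappa+1}}.
\]
Since $|E(z,w)|>\kappa$, we get $[q^\kappa](P_{z,w}-1)=\mu+[q^{d-\kappa}]P_{z,w}>0$. Therefore $h(y,w)\leq h(z,w)\leq\kappa$.
\end{proof}

\begin{ex}
Let $w=s_2s_1s_3s_2=3412$ and order the transpositions lexicographically. For $z=s_2$ we have $E(z,w)=\{(12),(13),(24),(34)\}$. For $t=(24)$ we have $E(tz,w)=\{(13),(34)\}$. So $\ind(z,t)=1<2=\pos(z,t)$, and $h(w)=1$.
\end{ex}

\section{Upper bounds on $h(w)$}
\subsection{Proof strategy}
We first study points $y$ which are maximal with $P_{y,w}\neq1$. For these, $E(y,w)$ carries a regular graph, and a large independent set in this graph forces $h(y,w)$ to be small (Lemma~\ref{lem:clique}). This quickly gives Theorem~\ref{thm:B}. For Theorem~\ref{thm:main}, we use the regularity of the language of reduced words to show that if $h(w)$ is large, then $w$ is a product of boundedly many periodic words. Counting the reflections below $w$ shows that these are special translations in subgroups of Type $\widetilde A$ (Proposition~\ref{prop:structure}). Such translations supply an independent set of nearly the largest possible size.

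\subsection{Generic singularities}\label{sec:generic}
Call $y\leq w$ \emph{generic} if it is maximal with $P_{y,w}\neq1$. By monotonicity, upper bounds on $h(y,w)$ need only be proved for generic $y$. Fix such a $y$, and write
\[
E=E(y,w),\qquad d=\ell(w)-\ell(y),\qquad \Delta=\df(y,w),\qquad \nu=\nu_{y,w}.
\]
Two distinct elements of $E$ are \emph{partners} if the slice through $y$ of their plane is broken. The plane-by-plane residue computation in part (c) below is that of \cite[\S3.2]{GGLookup}.

\begin{lemma}\label{lem:generic}\leavevmode
\begin{itemize}
\item[(a)] If $t,t'$ are partners with plane $D$, then $E\cap D=\{t,t'\}$ and the top level of the slice is $\lev_D(y)+1$.
\item[(b)] For any reflection order, $\ind(y,t)$ is the number of elements of $E$ which precede $t$ and are not its partners. Moreover, $h(y,w)$ is the least value of $\ind(y,t)$ over all $t$ having an earlier partner.
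\item[(c)] Every $t\in E$ has exactly $\Delta>0$ partners. Modulo $\alpha_t$, the polynomial $\nu$ is a nonzero multiple of the product of their roots.
\end{itemize}
\end{lemma}
\begin{proof}
Let $y<z\leq w$. Since $h(z,w)=\infty$, the proof of Theorem~\ref{thm:formula} shows that no critical edge starts in $[z,w]$. Claim~\ref{claim:cong} with $\Sigma=T$ then gives $\df(z,w)=0$. An element of a broken slice below the top level always starts a critical edge. So if $y$ lies below the top level of a broken slice, it lies exactly one level below. This proves (a).

By (D1) and Lemma~\ref{lem:eps}, $\epsilon_D(y,t)$ is $-1$ if $D$ contains an earlier partner of $t$, and is $0$ otherwise. So (b) follows from Theorem~\ref{thm:formula}. In particular, partners exist.

By \eqref{eq:deg}, $\deg_D(y)-\deg_D(ty)$ is $1$ if $D$ contains a partner of $t$, and is $0$ otherwise. Summing over $D$ shows that $t$ has $\df(y,w)-\df(ty,w)=\Delta$ partners. Finally, Proposition~\ref{prop:nil} shows that $\nu_{ty,w}$ is a nonzero constant and that
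\[
\nu\prod_{t'\neq t,\ t'ty\leq w}\alpha_{t'}\equiv-\nu_{ty,w}\prod_{t'\neq t,\ t'y\leq w}\alpha_{t'}\pmod{\alpha_t}.
\]
Two roots other than $\pm\alpha_t$ are proportional modulo $\alpha_t$ exactly when they lie in the same plane through $t$. Cancelling plane by plane proves (c).
\end{proof}

\begin{lemma}\label{lem:clique}
If no two elements of $F\subset E$ are partners, then $h(y,w)\leq d-|F|$.
\end{lemma}
\begin{proof}
We may assume $F\neq\emptyset$. Put $c=d-|F|$ and suppose that $c<h(y,w)$. The polynomial $g=\prod_{t\in E\setminus F}\alpha_t$ has degree $c+\Delta$. For each $t\in E$, it is divisible by $\nu$ modulo $\alpha_t$: it vanishes if $t\notin F$, and it contains the roots of all partners of $t$ if $t\in F$.

List $E$ as $t_1\prec t_2\prec\cdots$. We show by induction on $j$ that there is a homogeneous $f$ of degree $c$, possibly zero, such that $\alpha_{t_1}\cdots\alpha_{t_j}$ divides $g-f\nu$. Take $f=0$ for $j=0$. Suppose $f$ works for $j-1$, and reduce modulo $\alpha_{t_j}$. Then $g-f\nu$ is divisible by $\nu$, and also by the product $p$ of the roots of the earlier non-partners of $t_j$. These two divisors are coprime by Lemma~\ref{lem:generic}(a) and (c), and $\deg(\nu p)=\Delta+\ind(y,t_j)$.

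If $t_j$ has an earlier partner, then $\ind(y,t_j)\geq h(y,w)>c$. So $g-f\nu\equiv0$, and $f$ works for $j$. Otherwise $p=\alpha_{t_1}\cdots\alpha_{t_{j-1}}$ and $g-f\nu\equiv f'p\nu$ for some homogeneous $f'$. Then $f+f'p$ works for $j$.

In the end, $g-f\nu$ has degree less than $|E|$ and is divisible by $|E|$ distinct roots, so $g=f\nu$. As $\deg\nu>0$, some $\alpha_t$ with $t\in E$ divides $\nu$. This contradicts Lemma~\ref{lem:generic}(c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Use the standard root system of Type $B_r$. Let $s$ be the simple reflection with root $e_r-e_{r-1}$, and let $J=S\setminus\{s\}$, so that $W_J$ has Type $B_{r-1}$. The positive roots outside $W_J$ are the $e_r+u$ with $u$ in
\[
U_0=\{0,\pm e_1,\ldots,\pm e_{r-1}\}.
\]
We induct on $r$, using that all Kazhdan--Lusztig polynomials in Type $B_2$ equal $1$. Let $y$ be generic, keep the notation of Section~\ref{sec:generic}, and suppose that $h(y,w)\geq2r-3$.

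The set $[e,w]\cap W_Jy$ has a greatest element \cite{OR}. Write this element as $x'y_0$ and write $y=y'y_0$, where $y_0$ is the shortest element of the coset. Choose a reflection order starting with $T\cap W_J$. Edges within the coset then have the same $\pos$ and $\ind$ in $[e,w]$ as in $[e,x']$. If $E\cap W_J$ contained two partners, Theorem~\ref{thm:formula} would give $h(y,w)\leq h(y',x')<\infty$, contradicting the induction hypothesis. So Lemma~\ref{lem:clique} applies to $F=E\cap W_J$. With $E'=E\setminus W_J$, it gives
\[
2r-3\leq h(y,w)\leq|E'|-\Delta.
\]

If $|E'|=2r-1$, then $y\in W_J$, and $w$ lies above an element sending $e_r$ to $-e_r$. Thus $w(e_r)=-e_r$, so $ws<w$. But then $y<ys$ and $P_{ys,w}=P_{y,w}$, contradicting the maximality of $y$. Hence $|E'|=2r-2$ and $\Delta=1$. Moreover, $E'$ contains no two partners. Otherwise an order starting with $T\setminus W_J$ would give $h(y,w)\leq|E'|-2$, by Lemma~\ref{lem:generic}(b).

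So the elements of $E'$ have distinct partners, all in $W_J$. By Lemma~\ref{lem:generic}(c), $\nu$ is a vector which lies in the span of the roots of any two partners and is parallel to neither. After scaling, $\nu=e_r+\eta$ with $\eta\in\R^{r-1}$. It follows that, for all but one $u\in U_0$, the vectors $\eta-u$ are nonzero, pairwise nonparallel, and parallel to roots of $B_{r-1}$. We show that this is impossible.

If $\eta\in\R e_i$ for some $i$, then the three vectors $\eta$ and $\eta\pm e_i$ all lie on one line. So $\eta$ has at least two nonzero coordinates. If $r\geq4$, then $\eta-u$ has at least three nonzero coordinates for at least two choices of $u\in U_0$. If $r=3$, then all four root directions of $B_2$ must occur, and the two coordinate directions force $|\eta_1|=|\eta_2|=1$. But then neither $\eta+\eta_1e_1$ nor $\eta+\eta_2e_2$ is parallel to a root. \qed

\subsection{Periods of reduced words}
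We return to an arbitrary $W$.

\begin{lemma}\label{lem:defect}
If $x\leq w$ and $\ell(w)-\ell(x)<h(w)$, then $\df(e,x)\geq\df(e,w)$.
\end{lemma}
\begin{proof}
Let $k=\ell(w)-\ell(x)$. By Proposition~\ref{prop:nil}, $f\mapsto f\cdot\partial_w$ injects the degree $k$ part of $\mathcal Z_w$ into the degree $k-\ell(w)$ part of $\mathcal H_w$. These spaces have dimensions $\sum_{i\leq k}c_i(w)\dim\mathcal R_{k-i}$ and $\sum_{i\leq k}c^i(w)\dim\mathcal R_{k-i}$, which agree by Proposition~\ref{prop:BE}. Hence $\partial_x=f\cdot\partial_w$ for some $f$ of degree $k$.

We have $f(e)\neq0$. If $t$ is a reflection with $t\leq w$ and $t\not\leq x$, then $f(t)=0$, so $\alpha_t$ divides $f(e)$. There are therefore at most $k$ such reflections.
\end{proof}

For words $u,u'$ in $S$, write $u\sim u'$ if, for all words $a$ and $b$, the word $aub$ is reduced exactly when $au'b$ is. The reduced words form a regular language \cite{BH}, so $\sim$ has finitely many classes. Color each pair of cut points in a word by the class of the factor between them. By Ramsey's theorem there is a constant $K$, fixed from now on, such that every word of length $K$ has a factor $m'm$ with $m',m$ nonempty and $m'\sim m\sim m'm$.

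A \emph{period} is a nonempty reduced word $m$ of length at most $K$ with $m\sim mm$. An occurrence of a period in a reduced word is \emph{removable} if deleting it leaves a reduced word. Thus any $K$ consecutive letters of a reduced word contain a removable period. Each copy of a period $m$ in a factor $m^n$ with $n\geq2$ is also removable.

\begin{lemma}\label{lem:blocks}
There is a constant $C_0$ such that every $w$ with $h(w)>K$ has a reduced word made of at most $C_0$ blocks, each a single letter or a power $m^n$, $n\geq2$, of a period.
\end{lemma}
\begin{proof}
Choose a reduced word and a division into blocks with as few blocks as possible. Deleting a removable period yields one of at most
\[
\sum_{i\leq K}c^i(w)=\sum_{i\leq K}c_i(w)\leq B\coloneqq\sum_{i\leq K}r^i
\]
elements. Suppose that two removable periods $m,m'$, separated by a word $g$, yield the same element. Then $m$ and $m'$ have equal length, and $gm'=mg$ in $W$. So a factor $m^ng(m')^{n'}$ may be replaced by $m^{n+n'}g$.

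If there were more than $B$ power blocks, we could merge two of them in this way. If there were $K(B+1)$ consecutive single-letter blocks, we could replace some $mgm'$ among them by $m^2g$. Either move lowers the number of blocks.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $m$ be a period, let $amb$ be a reduced word, and put $w_n=am^nb$. If $n>K$ and $h(w_{n+1})>K$, then $h(w_n)>K$ and $\df(e,w_n)\geq\df(e,w_{n+1})$.
\end{lemma}
\begin{proof}
The second assertion is Lemma~\ref{lem:defect}. For the first, let $i\leq K$. A subword of $am^{n+1}b$ with $i$ letters avoids some copy of $m$, so $c_i(w_n)=c_i(w_{n+1})$.

Call a subword of a reduced word $s_1s_2\cdots$ \emph{positive} if, for every $j$, the letters selected before position $j$, followed by $s_j$, form a reduced word. Each element of the lower interval is the product of exactly one positive subword \cite[Lemma 3.5]{MR}: reading from the right, a letter is selected exactly when it is a descent of what remains.

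A positive subword of $am^nb$ omitting $i<n$ letters contains some copy of $m$ in full. Double the first such copy. Since $m\sim mm$, the result is a positive subword of $am^{n+1}b$, again omitting $i$ letters. This map is injective, so
\[
c^i(w_n)\leq c^i(w_{n+1})=c_i(w_{n+1})=c_i(w_n).
\]
Proposition~\ref{prop:BE} now shows that $h(w_n)>K$.
\end{proof}

\subsection{Spirals}
Call $A\subset S$ \emph{affine} if $W_A$ is an irreducible affine Weyl group $W_0\ltimes Q^\vee$. Every proper subset of an affine set generates a finite group. Write $\tau_\lambda\in W_A$ for the translation by $\lambda\in Q^\vee$, and $\lambda^+$ for the dominant element of $W_0\lambda$. Then
\[
\ell(\tau_\lambda)=|\lambda|\coloneqq\sum_{\alpha>0}|\langle\lambda,\alpha\rangle|,
\]
where $\alpha$ runs over the positive roots of $W_0$.

\begin{defin}
A \emph{spiral} with support $A$ is a translation $\tau_\lambda$, where $A$ has Type $\widetilde A_{n-1}$ with $n\geq2$ and $\lambda^+$ is a positive multiple of $\omega_1^\vee$ or $\omega_{n-1}^\vee$.
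\end{defin}

The name comes from the spiral varieties of \cite{BM}. For dominant $\lambda\neq0$, let $\Pi=\conv(W_0\lambda)$. For $\mu\in\Pi$, let $\sigma_\lambda(\mu)$ be the sum over $\alpha>0$ of the lengths of the intervals $\{c\in\R\mid\mu+c\alpha^\vee\in\Pi\}$.

\begin{lemma}\label{lem:polytope}
We have $\sigma_\lambda(0)\geq|\lambda|$, with equality only if $\tau_\lambda$ is a spiral.
\end{lemma}
\begin{proof}
Each summand of $\sigma_\lambda$ is concave on $\Pi$ and equals $|\langle\mu,\alpha\rangle|$ at a vertex $\mu$. So $\sigma_\lambda\geq|\lambda|$ on $\Pi$. If equality holds at the interior point $0$, then $\sigma_\lambda$ is constant, and each summand is an affine function.

The summand for $\alpha$ is $2c_\alpha(\mu)+\langle\mu,\alpha\rangle$, where $c_\alpha(\mu)=\max\{c\mid\mu+c\alpha^\vee\in\Pi\}$. So $c_\alpha$ is a nonzero affine function. It vanishes on each facet whose outer normal is positive on $\alpha^\vee$, so there is exactly one such facet. Hence every reflection acts on the facets as a transposition.

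Let $k$ be the rank of $W_0$. The action on facets is faithful and has no fixed facet, and the Dynkin diagram is connected. So the $k$ simple transpositions form a connected graph on the set of facets. There are thus at most $k+1$ facets, so $\Pi$ is a simplex and $W_0$ is its full symmetric group. This means that $\tau_\lambda$ is a spiral.
\end{proof}

\begin{lemma}\label{lem:spiral}
If $\tau$ is a spiral with support $A$ and $D\subset W_A$ is a finite plane, then no slice $[e,\tau]\cap Du$ is broken.
\end{lemma}
\begin{proof}
Realize $W_A$ as the group of affine permutations of period $n$, and read congruences modulo $n$. After a diagram automorphism, there is a $k>0$ with $\tau(i)=i+k$ for $i\not\equiv0$. Let $f(i)=i+k$ for $i\not\equiv0$, and $f(i)=i+k-1$ for $i\equiv0$. Since $f$ is nondecreasing,
\[
\mathcal F=\{u\in W_A\mid u(i)\leq f(i)\text{ for all }i\}
\]
is a finite order ideal containing $\tau$. We first show that $\mathcal F=[e,\tau]$.

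Let $u$ be maximal in $\mathcal F$, and put $\mu_b=b+k-u(b)\geq0$. By maximality,
\begin{equation}\label{eq:max}
a<b,\quad a\not\equiv b,\quad u(b)\leq f(a)\quad\Longrightarrow\quad u(a)>u(b).
\end{equation}
Applied to $a=b-\mu_b$, this shows that $b-\mu_b$ is congruent to $b$ or to $0$. The map $b\mapsto b-\mu_b$ permutes the residue classes, so it must fix all of them. Thus $n$ divides every $\mu_b$. Suppose $\mu_a\geq\mu_b>0$ with $a\not\equiv b$, and choose the representative $a$ with $b-n<a<b$. Then $u(a)<u(b)\leq f(a)$, contradicting \eqref{eq:max}. Since $\mu_0>0$, we get $\mu_b=0$ for all $b\not\equiv0$, so $u=\tau$.

If $m_D=2$, the elements of $Du$ differ by swaps in two disjoint pairs of classes of positions. If both elements of level one lie in $\mathcal F$, then so does the top element. If $m_D=3$, the elements of $Du$ are obtained by arranging three values $v_1<v_2<v_3$ in three fixed positions. If $v_2v_1v_3$ and $v_1v_3v_2$ lie in $\mathcal F$, then so does $v_2v_3v_1$. If $v_3v_1v_2$ lies in $\mathcal F$, then so does the whole coset.
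\end{proof}

\begin{prop}\label{prop:structure}
There is a constant $C_1$ such that every $w$ with $h(w)>K$ has a reduced factorization into at most $C_1$ factors, each a simple reflection or a spiral, in which the spirals have distinct supports.
\end{prop}
\begin{proof}
Suppose not, and take a sequence of elements with $h(w)>K$ for which the number of factors needed tends to infinity. By Lemma~\ref{lem:blocks}, after passing to a subsequence they have reduced words
\[
w_{\mathbf n}=a_0m_1^{n_1}a_1\cdots m_p^{n_p}a_p,
\]
where the words $a_j$ and the periods $m_j$ are fixed and every $n_j$ tends to infinity. This word is reduced for all positive exponents. Repeated use of Lemma~\ref{lem:descent} shows that
\begin{equation}\label{eq:bounded}
\df(e,w_{\mathbf n})\leq\df(e,w_{(K+1,\ldots,K+1)})\qquad\text{whenever all }n_j>K.
\end{equation}
Write $w_n=w_{(n,\ldots,n)}$. The number of reflections below $w_n$ is then at most $\ell(w_n)+O(1)$.

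\emph{Step 1: every connected component $A$ of the support of $m_j$ is affine.} The group $W_A$ is infinite, since all powers of $m_j$ are reduced. Every element of $W_A$ of length at most $n$ lies below $m_j^n$, so $W_A$ has $O(n)$ reflections of length less than $2n$. The inversions of an element of length at most $n$ are among these reflections. Such elements therefore lie in distinct regions of an arrangement of $O(n)$ hyperplanes in $\R^{|A|}$, and $W_A$ has polynomial growth. An irreducible Coxeter group which is neither finite nor affine contains a nonabelian free group \cite{dlH}. Hence $A$ is affine.

Replace each $m_j$ by a power, pass to a further subsequence, and absorb the remainders into the $a_j$. We may then assume that $m_j=\prod_A\tau_{\lambda_{j,A}}$, a product of commuting translations over the components of its support. The bound on the number of reflections below $w_n$ still holds. For each $A$ which occurs, put $\Lambda_A=\sum_j\lambda_{j,A}^+$. Then $\ell(w_n)=n\sum_A|\Lambda_A|+O(1)$.

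\emph{Step 2: every $\tau_{\Lambda_A}$ is a spiral, and only $O(1)$ reflections below $w_n$ lie outside $\bigcup_AW_A$.} Fix $A$, with finite Weyl group $W_0$. If $A$ occurs in $m_j$, then a fixed power of $m_j$ lies above all of $W_0$. So for some $n'=n-O(1)$, the interval $[e,w_n]$ contains the product, over these $j$ in order, of the sets $W_0\tau_{n'\lambda_{j,A}}W_0$. In particular, it contains $W_0\tau_{n'\Lambda_A}W_0$. Bruhat order on such double cosets is dominance order \cite{Lusztig}. So $[e,w_n]$ contains the reflection $\tau_{c\alpha^\vee}s_\alpha$ whenever $c\in\Z$ and $c\alpha^\vee\in\conv(W_0n'\Lambda_A)$. This gives $n\sigma_{\Lambda_A}(0)+O(1)$ reflections in $W_A$.

For distinct affine sets, $W_A\cap W_{A'}=W_{A\cap A'}$ is finite. Hence $\sum_A\sigma_{\Lambda_A}(0)\leq\sum_A|\Lambda_A|$. By Lemma~\ref{lem:polytope}, equality holds for each $A$, and both assertions follow. Since $\Lambda_A$ spans an extreme ray of the dominant cone, every $\lambda_{j,A}^+$ lies on this ray.

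\emph{Step 3: a letter $s$ between two translations with support $A$ either lies in $A$ or commutes with all of $A$.} Suppose not, and let $M\subsetneq A$ consist of the generators commuting with $s$. As $z$ runs over the minimal representatives of $W_A/W_M$, the reflections $zsz^{-1}$ are distinct and have length $2\ell(z)+1$. Each lies below $w_n$ for large $n$. Infinitely many of them have support $A\cup\{s\}$, which is contained in no affine set. This contradicts Step 2.

\emph{Step 4: merging.} We now have a reduced factorization of $w_{\mathbf n}$ into boundedly many letters and spirals. Suppose it contains $\tau_\mu g\tau_\lambda$, where both spirals have support $A$. By Step 3, $g\tau_\lambda=\tau_{\lambda'}g$ for some $\lambda'\in W_0\lambda$, so we may replace this factor by $\tau_{\mu+\lambda'}g$. Since $|\mu+\lambda'|\leq|\mu|+|\lambda'|$ and the old factorization was reduced, equality holds and the new one is reduced.

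Equality also forces $\mu$ and $\lambda'$ into a common closed Weyl chamber. So $(\mu+\lambda')^+$ lies on the ray of $\Lambda_A$, and $\tau_{\mu+\lambda'}$ is a spiral. The conclusion of Step 3 is preserved. Repeating this move makes the supports distinct while keeping the number of factors bounded, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $K<h(w)<\infty$. In this proof, $O(1)$ denotes a quantity bounded in terms of $W$ alone. By Proposition~\ref{prop:structure}, there is a reduced factorization
\[
w=a_0\tau_1a_1\cdots\tau_pa_p,
\]
where the $\tau_j$ are spirals with distinct supports $A_j$ and $p+\sum_j\ell(a_j)\leq C_1$. Let $y$ be generic, and keep the notation of Section~\ref{sec:generic}. We will find a set $F\subset E$ of size at least $d-O(1)$ containing no two partners. Lemma~\ref{lem:clique} then gives $h(w)\leq h(y,w)=O(1)$, as required.

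Choose a reduced factorization $y=y_0u_1y_1\cdots u_py_p$ with $y_j\leq a_j$ and $u_j\leq\tau_j$, and a gallery of $y$ compatible with it. Put
\[
g_j=y_0u_1\cdots u_{j-1}y_{j-1},\qquad W_j=g_jW_{A_j}g_j^{-1},\qquad F_j=g_jE(u_j,\tau_j)g_j^{-1}.
\]
Multiplying $y$ on the left by an element of $W_j$ changes only the factor $u_j$. Hence $ty\leq w$ for $t\in F_j$, and $tt'y\leq w$ for $t\in F_i$ and $t'\in F_j$ with $i<j$. By Deodhar's inequality, $\sum_j|F_j|\geq d-C_1$.

\begin{claim}
For $i\neq j$, the group $W_i\cap W_j$ contains at most $\binom r2$ reflections.
\end{claim}
\begin{proof}
Let $\delta_j$ be the null root of $A_j$, a positive combination of the $\alpha_s$ with $s\in A_j$. If the claim fails, then two reflections of $W_i\cap W_j$ have parallel walls in the affine group $W_j$. The span of their roots contains the isotropic vector $g_j\delta_j$. The only isotropic vectors in the span of the roots of $W_i$ are the multiples of $g_i\delta_i$. So $g\delta_j\in\R\delta_i$ for $g=g_i^{-1}g_j$.

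Since $(\delta_j,\alpha_s)\leq0$ for all $s\in S$, the vector $g\delta_j-\delta_j$ is a nonnegative combination of simple roots. Thus $A_j\subset A_i$, which is impossible for distinct affine sets.
\end{proof}

Remove from each $F_j$ the reflections lying in some other $W_i$, and the walls crossed by the gallery within the factors $y_i$. The remaining reflections are not crossed by the gallery, so they lie in $E$. Remove also any two partners in the same $F_j$ whose plane is infinite. There are at most $\binom r2$ infinite planes in $W_j$, and each contains at most one pair of partners. Let $F$ be the union of what remains. Then $|F|\geq d-O(1)$.

Suppose that $t,t'\in F$ are partners with plane $D$, and let $l=\lev_D(y)$. By Lemma~\ref{lem:generic}(a), the slice $[e,w]\cap Dy$ has top level $l+1<m_D$. The gallery passes in order through sectors of levels $0,1,\ldots,l$, and it crosses neither $t$ nor $t'$.

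\emph{Case 1: $t\in F_i$ and $t'\in F_j$ with $i<j$.} Since $t'\notin W_i$, the only reflection in $D\cap W_i$ is $t$. The coset $g_iW_{A_i}$ is therefore cut by exactly one wall of $D$, namely $t$. So $t$ bounds the sector of $g_i$, and likewise $t'$ bounds the sector of $g_j$.

Name the generators of $D$ so that the gallery visits the coordinates $0,1,\ldots,l$. The only uncrossed walls bounding these sectors are those at $-\frac12$ and $l+\frac12$. As $g_i$ comes before $g_j$, the wall $t$ is at $-\frac12$ and $t'$ is at $l+\frac12$ (if $l=0$, this is a choice of names). Then $tt'y$ has level $l+2$. This contradicts $tt'y\leq w$.

\emph{Case 2: $t,t'\in F_j$.} Then $D$ is a finite plane in $W_j$, so $m_D\leq3$. Let $D'=g_j^{-1}Dg_j$. The slice $[e,\tau_j]\cap D'u_j$ has two edges out of $u_j$, and it is not broken by Lemma~\ref{lem:spiral}. It injects into $[e,w]\cap Dy$, so it is not the whole coset. By \eqref{eq:deg}, it must have top level $2$, with $u_j$ at level $0$. In particular, it has four elements.

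The labels of the two edges are thus the canonical generators of $D'$, which means that $t$ and $t'$ are the two walls bounding the sector of $g_j$. The gallery passes through $g_j$ and crosses neither wall, so $l=0$. Then $[e,w]\cap Dy$ has only three elements, a contradiction.

So $F$ contains no two partners, and the theorem follows. \qed

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
If $W$ has no standard parabolic subgroup of Type $\widetilde A$, then it has no spirals. By Proposition~\ref{prop:structure}, its rationally smooth elements have length at most $C_1$. Conversely, if $\tau$ is a spiral, then the longest element of $W_0\tau W_0$ is rationally smooth \cite{BM}.
\end{proof}

\end{document}
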